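# A short proof of the recovery theorem for sparse power factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Wu and Bresler proved that sparse power factorization, initialized by thresholding, stably recovers all sparse rank-one matrices with peaked factors from a near-optimal number of Gaussian measurements. We give a short, self-contained proof for the same algorithm and initialization. It needs no singular-vector perturbation theorem and no prior result on sparse recovery. It also improves the dependence of the sample size on the peakiness $\mu$ from $\mu^{-4}$ to $\mu^{-2}$.

## 1. The algorithm and the theorem

Inner products are conjugate-linear in the first argument, and $\langle Z,W\rangle=\operatorname{tr}(Z^*W)$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. A vector is *$s$-sparse* if it has at most $s$ nonzero entries. We write $x_T=\Pi_Tx$ for the projection of $x$ onto the coordinates in $T$.

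Fix $1\le s_i\le n_i$ for $i=1,2$. The unknown is $X=\lambda uv^*\in\mathbb C^{n_1\times n_2}$, where $\lambda>0$, $u$ is a unit $s_1$-sparse vector and $v$ is a unit $s_2$-sparse vector. We observe
$$b=\mathcal A(X)+z,\qquad \mathcal A(Z)=(\langle A_\ell,Z\rangle)_{\ell=1}^m,$$
where all entries of the matrices $A_\ell$ are independent $\mathcal{CN}(0,1/m)$ variables. The noise-to-signal ratio is $\nu=\|z\|/\|\mathcal A(X)\|$.

The algorithm of [1] has three parts. Ties may be broken arbitrarily.

**Thresholding initialization.** Let $M=\mathcal A^*(b)$, and let $\zeta_i$ be the norm of the best $s_2$-sparse approximation of row $i$ of $M$. Let $I$ index the $s_1$ largest $\zeta_i$, and let $J$ index the $s_2$ columns of $\Pi_IM$ of largest norm. Then $v_0$ is a unit leading right singular vector of $B=\Pi_IM\Pi_J$.

**Hard thresholding pursuit (HTP).** Given a matrix $\Phi$, data $b$ and a sparsity $s$, put
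$$g(x)=x+\Phi^*(b-\Phi x).$$
Start from any $s$-sparse $x_0$, for example $0$. At step $k\ge1$, choose a set $T_k$ of at most $s$ indices that maximizes $\|g(x_{k-1})_{T_k}\|$. Let $x_k$ minimize $\|b-\Phi x\|$ among vectors supported on $T_k$. When $s$ equals the dimension, [1] uses plain least squares, which is the special case where $T_k$ is the set of all indices.

**Sparse power factorization (SPF).** For $t=1,2,\dots$, perform two half-steps.

1. Normalize $v_{t-1}$. Compute $u_t$ by HTP with $\Phi x=\mathcal A(xv_{t-1}^*)$, data $b$ and sparsity $s_1$.
2. Normalize $u_t$. Compute $v_t$ by HTP with $\Phi y=\overline{\mathcal A(u_ty^*)}$, data $\bar b$ and sparsity $s_2$. Set $X_t=u_tv_t^*$.

We assume that each HTP call of sparsity $s$ runs for at least $s+1$ steps. This covers the runs analyzed in [1], which use, for example, $\lceil3+3.17s\rceil$ steps.

Put $p_1=\|u\|_\infty$ if $s_1<n_1$, and $p_1=1$ if $s_1=n_1$. Define $p_2$ from $v$ in the same way, and let
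$$L=s_1\log\frac{en_1}{s_1}+s_2\log\frac{en_2}{s_2}.$$

**Theorem.** *There are absolute constants $C_0,c_0>0$ with the following property. Let $0<\mu\le1$ and $m\ge C_0\mu^{-2}L$. With probability at least $1-\exp(-c_0\mu^2m)$, simultaneously for all $X$ with $p_1p_2\ge\mu$ and all $z$ with $\nu\le\mu/10$, SPF with the thresholding initialization satisfies*
$$\frac{\|X_t-X\|_F}{\|X\|_F}\le 8\nu+64^{1-t}\qquad\text{for every }t\ge1.$$

**This contains the main theorem of [1].** Theorem III.1 of [1] asserts uniform recovery with relative error at most $C\nu$, with probability at least $1-e^{-c_2m}$, when
$$m\ge c_1(s_1+s_2)\log\max\{en_1/s_1,\,en_2/s_2\},\qquad \nu\le c_3,\qquad \min(\|u\|_\infty,\|v\|_\infty)\ge c_4.$$
If $s_2=n_2$, no condition on $v$ is imposed. The proof in [1] supplies $c_3=0.04$, $C=8.3$ and $c_4=0.78$, or $c_4=0.4$ when $s_2=n_2$. Its error bound holds in the limit, and up to an additive $\epsilon$ after $O(\log(1/\epsilon))$ iterations.

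All of this follows from our theorem with $\mu=0.4$. Indeed $0.78^2>0.4$, $\mu/10=0.04$, and $L\le(s_1+s_2)\log\max_i(en_i/s_i)$.

The rank-$r$ extension and the lower bound in [1] are separate theorems and are not treated here.

## 2. Previous work and what is new

The strongest earlier guarantee that I know for this algorithm is due to Geppert, Krahmer and Stöger [2, Theorem 4.1]. Suppose the $k$ largest entries of $u$ have Euclidean norm at least $\xi$, and $\|v\|_\infty\ge\beta$. They prove recovery when the sample size in [1] is multiplied by a constant times
$$\max\{(\xi\beta)^{-4},\,k\xi^{-2}\},$$
provided $\nu\lesssim\min\{(\xi\beta)^2,\xi/\sqrt k\}$. Their proof refines the initialization analysis and builds on the local convergence theorem of [1]. Related algorithms are studied in [7]. I know of no earlier proof of the theorem that is simpler than the one in [1].

The present proof simplifies that argument in three places.

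1. **Initialization.** In [1], the initial angle is bounded by Wedin's $\sin\theta$ theorem, with separate support estimates for the doubly sparse and row-sparse cases. We replace this by one sandwich,
$$\mu-\gamma\le\|B\|\le|v^*v_0|+\gamma,$$
where $\gamma$ is the measurement error. No spectral gap is needed. Bounding the cosine directly also yields the better dependence on $\mu$.

2. **Inner iteration.** In [1], a perturbed version of the HTP analysis of [3], whose derivation is omitted, is combined with an iteration count from [4]. We prove what is needed directly. Until it reaches the noise level, the signal energy missed by HTP halves at each step. That energy is a subset sum of $s$ numbers, and a halving sequence of such sums has at most $s$ positive terms.

3. **Outer iteration.** In [1], convergence comes from a fixed-point analysis of a map $\omega\mapsto\arcsin(a\tan\omega+a'\sec\omega)$. We observe that one half-step raises an overlap of $5\gamma$ to $4/5$. After that, a linear recursion suffices.

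The deterministic argument rests on a single inequality, (3) below. It involves only pairs of rank-one matrices, so we also avoid covering numbers of low-rank matrices.

Several ingredients are known. Viewing alternating minimization as a perturbed power method goes back to [6]. The form of the recursion (8), and the observation that large rows survive thresholding, are from [1]. The two inequalities (5) are Foucart's [3]. Iteration counts of order $s$ for HTP were proved in [4, 5], and geometrically decreasing subset sums also occur in fractional programming [8]. Inequality (3) is a form of restricted approximate invertibility (see [9]), and the net argument is standard (compare [10]). All of these are proved below in the form in which they are used.

## 3. Proof

Fix $\delta=\mu/30$.

### 3.1. The measurement estimate

Define the Hermitian form
$$D(Z,W)=\langle\mathcal A(Z),\mathcal A(W)\rangle-\langle Z,W\rangle.$$

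**Lemma 1.** *If $m\ge2^{14}\delta^{-2}L$, then with probability at least $1-e^{-\delta^2m/512}$,*
$$|D(xy^*,x'y'^*)|\le\tfrac\delta2\,\|x\|\,\|y\|\,\|x'\|\,\|y'\|\tag{1}$$
*for all $2s_1$-sparse $x,x'$ and all $2s_2$-sparse $y,y'$.*

*Proof.* We use two textbook facts.

- The unit sphere of $\mathbb R^d$ contains a $1/8$-net of at most $17^d$ points.
- For $0<\tau<1$, an average of $m$ independent mean-one exponential variables differs from $1$ by more than $\tau$ with probability at most $2e^{-m\tau^2/4}$ (Chernoff's bound).

For fixed $Y\ne0$, the ratio $\|\mathcal A(Y)\|^2/\|Y\|_F^2$ is such an average. For fixed $Z,W$ of Frobenius norm one,
$$D(Z,W)=\frac14\sum_{\omega^4=1}\bar\omega\,D(Z+\omega W,Z+\omega W),\qquad\sum_{\omega^4=1}\|Z+\omega W\|_F^2=8.$$
Taking $\tau=\delta/8$, we get $|D(Z,W)|\le\delta/4$ except with probability $8e^{-\delta^2m/256}$.

For each union of two $s_i$-subsets of $\{1,\dots,n_i\}$, choose a $1/8$-net of the unit vectors supported there. For each $i$, these nets together have at most
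$$(en_i/s_i)^{2s_i}\,17^{4s_i}\le(en_i/s_i)^{14s_i}$$
points. Hence the left side of (1) is at most $\delta/4$ on all quadruples of net points, except with probability $8e^{28L-\delta^2m/256}\le e^{-\delta^2m/512}$.

Let $\Delta$ be the maximum of the left side of (1) over unit vectors of the stated sparsities. Replace the four maximizers, one at a time, by nearest net points in the same coordinate subspaces. Each replacement changes the value by at most $\Delta/8$. Thus $\Delta\le\delta/4+\Delta/2$, which proves (1). ∎

Take $C_0=900\cdot2^{14}$ and $c_0=1/(900\cdot512)$, and assume (1) from now on. This event does not depend on $X$ or $z$, and the rest of the proof is deterministic.

By rescaling, we may assume $\lambda=1$. Put $\eta=(1+\delta)\nu$ and $\gamma=\delta+\eta$. Then
$$\delta\le\frac1{30},\qquad\eta\le\frac{31}{30}\nu,\qquad0<\gamma\le\frac{41}{300}\mu<\frac\mu7.\tag{2}$$

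For a unit vector $y$, let $g_y$ be the map $g$ of HTP for $\Phi x=\mathcal A(xy^*)$. Explicitly,
$$g_y(x)=x+\big[\mathcal A^*\big(b-\mathcal A(xy^*)\big)\big]y.$$

**Lemma 2.** *If $x$ is $s_1$-sparse, $y$ is a unit $s_2$-sparse vector and $|T|\le2s_1$, then*
$$\|(g_y(x)-Xy)_T\|\le\delta\|X-xy^*\|_F+\eta.\tag{3}$$

*Proof.* For a unit vector $h$ supported on $T$, the definitions give
$$h^*(g_y(x)-Xy)=D(hy^*,X-xy^*)+\langle\mathcal A(hy^*),z\rangle.$$
By (1), both $\|\mathcal A(hy^*)\|$ and $\|\mathcal A(X)\|$ are at most $\sqrt{1+\delta}$. So the last term has modulus at most $\eta$. For the first term, use the orthogonal decomposition
$$X-xy^*=(Xy-x)y^*+uw^*,\qquad w=v-(y^*v)y.\tag{4}$$
Each summand has rank at most one, has the sparsity required in (1), and has Frobenius norm at most $\|X-xy^*\|_F$. Apply (1) to each. ∎

**Symmetry.** The linear operator $W\mapsto\overline{\mathcal A(W^*)}$ also satisfies (1), with the roles of rows and columns exchanged. The second half-step of SPF is exactly the first half-step for this operator, with signal $X^*$ and noise $\bar z$. So Lemma 2 applies to both half-steps.

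### 3.2. The inner iteration

**Lemma 3.** *Let $a$ be $s$-sparse, $\varepsilon\ge0$ and $0\le\delta\le1/10$. Suppose the map $g$ of HTP satisfies*
$$\|(g(x)-a)_T\|\le\delta\|x-a\|+\varepsilon$$
*for all $s$-sparse $x$ and all $|T|\le2s$. Then $\|x_N-a\|\le3\varepsilon$ for every $N\ge s+1$.*

*Proof.* Let $S=\operatorname{supp}a$, and put
$$d_k=\|x_k-a\|,\qquad q_k=\|a_{S\setminus T_k}\|^2.$$
We first show that, for $k\ge1$,
$$d_k^2\le q_k+(\delta d_k+\varepsilon)^2,\qquad q_{k+1}\le2(\delta d_k+\varepsilon)^2.\tag{5}$$
The first inequality holds because the normal equations say $x_k=g(x_k)_{T_k}$. For the second, write $f=g(x_k)$ and $T=T_{k+1}$. The choice of $T$ gives $\|f_{S\setminus T}\|\le\|f_{T\setminus S}\|$, and $a$ vanishes on $T\setminus S$. Therefore
$$\|a_{S\setminus T}\|\le\|(f-a)_{S\setminus T}\|+\|(f-a)_{T\setminus S}\|\le\sqrt2\,\|(f-a)_{S\cup T}\|,$$
and (5) follows.

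If $d_k\le3\varepsilon$, then (5) gives $q_{k+1}\le4\varepsilon^2$. If $d_k>3\varepsilon$, then $(\delta d_k+\varepsilon)^2\le(13/30)^2d_k^2\le d_k^2/5$, so (5) gives $d_k^2\le5q_k/4$ and $q_{k+1}\le q_k/2$. In both cases,
$$q_{k+1}\le\max\{q_k/2,\,4\varepsilon^2\},\qquad d_k^2\le\max\{5q_k/4,\,9\varepsilon^2\}.$$
It thus suffices to prove $q_N\le4\varepsilon^2$. Suppose not. Going backwards from $N$, we find that $q_1,\dots,q_N$ are positive and each is at most half its predecessor.

Let $r_1\ge\dots\ge r_s\ge0$ be the $s$ largest of the numbers $|a_i|^2$. Put $R_j=r_j+\dots+r_s$ and $R_{s+1}=0$. Each $q_k$ is a positive subset sum of the $r_i$, so $R_{j+1}<q_k\le R_j$ for some $j\le s$. Since $q_k>R_{j+1}$, this sum contains a term $r_i$ with $i\le j$, and so $q_k\ge r_j$. Hence
$$2q_k>r_j+R_{j+1}=R_j.$$
Every $q_k$ therefore lies in one of the $s$ intervals $(R_j/2,R_j]$. None of these intervals can contain two terms of a halving sequence. So $N\le s$, a contradiction. ∎

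### 3.3. The initialization

**Lemma 4.** *The vector $v_0$ is $s_2$-sparse, and $|v^*v_0|\ge\mu-2\gamma\ge5\gamma$.*

*Proof.* Since $g_y(0)=My$ and $Xy=(v^*y)u$, inequality (3) at $x=0$ reads
$$\|(My)_T-(v^*y)u_T\|\le\gamma\tag{6}$$
for every unit $s_2$-sparse $y$ and every $|T|\le2s_1$.

The score $\zeta_i$ is the maximum of $|(My)_i|$ over these $y$. Thus (6) gives $\big|\zeta_i-|u_i|\big|\le\gamma$. A row with $|u_i|>2\gamma$ therefore scores strictly higher than every row outside $\operatorname{supp}u$. Since $|\operatorname{supp}u|\le s_1$, such a row belongs to $I$.

It follows that $\|u_I\|\ge p_1$. If $s_1<n_1$, this holds because $\|u\|_\infty\ge\mu>2\gamma$. If $s_1=n_1$, it holds because $u_I=u$.

If $s_2<n_2$, let $y$ be the coordinate vector at a largest entry of $v$. If $s_2=n_2$, let $y=v$. In both cases $|v^*y|=p_2$. Also $\|B\|\ge\|(My)_I\|$: in the first case $B$ retains a longest column of $\Pi_IM$, and in the second $B=\Pi_IM$. By (6),
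$$\|B\|\ge\|u_I\|\,p_2-\gamma\ge\mu-\gamma>0.$$
In particular $v_0$ is supported on $J$. Applying (6) to $v_0$ now gives
$$\|B\|=\|(Mv_0)_I\|\le|v^*v_0|+\gamma.$$
Combine the two bounds and use (2). ∎

### 3.4. The outer iteration

Number the half-steps $j=1,2,\dots$. Let $\theta_j\in[0,\pi/2]$ be the angle between the complex line spanned by the $j$th output and the true line, which is $\mathbb Cu$ for odd $j$ and $\mathbb Cv$ for even $j$. Let $\theta_0$ be the corresponding angle for $v_0$. Lemma 4 gives $\cos\theta_0\ge5\gamma$.

Consider half-step $j$, with normalized input $y$ and output $x$, and suppose $\cos\theta_{j-1}\ge5\gamma$. By symmetry we may use the notation of an odd half-step. By (4), every $x'$ satisfies
$$\|X-x'y^*\|_F\le\|x'-Xy\|+\sin\theta_{j-1}.\tag{7}$$
So (3) gives the hypothesis of Lemma 3 with
$$a=Xy,\qquad\varepsilon=\delta\sin\theta_{j-1}+\eta\le\gamma.$$
Hence $\|x-Xy\|\le3\varepsilon\le3\gamma$.

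The vector $Xy$ is a multiple of $u$ of length $\cos\theta_{j-1}\ge5\gamma$. Thus $x\ne0$, and the next normalization is well defined. The distance from $Xy$ to the line $\mathbb Cx$ is $\cos\theta_{j-1}\sin\theta_j$, so
$$\cos\theta_{j-1}\sin\theta_j\le\|x-Xy\|\le3(\delta\sin\theta_{j-1}+\eta)\le3\gamma.\tag{8}$$
Therefore $\sin\theta_j\le3/5$ and $\cos\theta_j\ge4/5\ge5\gamma$. By induction, these bounds and (8) hold for all $j\ge1$.

For $j\ge2$, insert $\cos\theta_{j-1}\ge4/5$ and (2) into (8). This gives
$$\sin\theta_j\le\tfrac18(\sin\theta_{j-1}+31\nu),$$
and hence
$$\sin\theta_j\le\tfrac35\,8^{1-j}+\tfrac{31}7\nu\qquad(j\ge1).$$
Finally, (7) and (8) at $j=2t$ yield
$$\|X_t-X\|_F\le(1+3\delta)\sin\theta_{2t-1}+3\eta\le1.1\sin\theta_{2t-1}+3.1\nu\le64^{1-t}+8\nu.$$
This proves the theorem. ∎

## 4. Two consequences of the proof

The hypothesis $p_1p_2\ge\mu$ was used only to obtain $\|u_I\|\,p_2\ge\mu$ in Lemma 4. The proof therefore also covers the whole signal class of [2].

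**Corollary 1.** *Let $0<\xi,\beta\le1$ and $\mu=\min\{\xi\beta/2,\ \xi/\sqrt k\}$. The theorem remains true if $p_1p_2\ge\mu$ is replaced by the following assumption: the $k$ largest entries of $u$ have Euclidean norm at least $\xi$, and $\|v\|_\infty\ge\beta$.*

*Proof.* As shown in Lemma 4, every entry of $u$ outside $I$ has modulus at most $2\gamma$. By (2), $\|u_I\|^2\ge\xi^2-4k\gamma^2\ge\xi^2/4$. Hence $\|u_I\|\,p_2\ge\xi\beta/2\ge\mu$. ∎

Thus it suffices that
$$m\gtrsim\max\{(\xi\beta)^{-2},\,k\xi^{-2}\}\,L,\qquad\nu\lesssim\min\{\xi\beta,\ \xi/\sqrt k\},$$
and the failure probability is at most $e^{-c_0\mu^2m}$. The corresponding conditions in [2] have $(\xi\beta)^{-4}$ and $(\xi\beta)^2$.

We also recover Proposition III.4 of [1], on the exhaustive-search initialization.

**Corollary 2.** *Suppose $I$ and $J$ are instead chosen to maximize $\|\Pi_IM\Pi_J\|$ subject to $|I|=s_1$ and $|J|=s_2$. Then the theorem holds with $\mu=1$ and no peakiness assumption.*

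*Proof.* Compare with sets containing the true supports. By (6), $1-\gamma\le\|B\|\le|v^*v_0|+\gamma$. This gives the conclusion of Lemma 4 with $\mu=1$, and Section 3.4 applies unchanged. ∎

## References

[1] K. Lee, Y. Wu and Y. Bresler, *Near optimal compressed sensing of a class of sparse low-rank matrices via sparse power factorization*, IEEE Trans. Inform. Theory 64 (2018). arXiv:1312.0525.

[2] J. Geppert, F. Krahmer and D. Stöger, *Sparse power factorization: balancing peakiness and sample complexity*, Adv. Comput. Math. 45 (2019). arXiv:1804.09097.

[3] S. Foucart, *Hard thresholding pursuit: an algorithm for compressive sensing*, SIAM J. Numer. Anal. 49 (2011), 2543–2563.

[4] K. Lee, Y. Bresler and M. Junge, *Oblique pursuits for compressed sensing*, IEEE Trans. Inform. Theory 59 (2013).

[5] J.-L. Bouchot, S. Foucart and P. Hitczenko, *Hard thresholding pursuit algorithms: number of iterations*, Appl. Comput. Harmon. Anal. 41 (2016), 412–435.

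[6] P. Jain, P. Netrapalli and S. Sanghavi, *Low-rank matrix completion using alternating minimization*, Proc. STOC 2013.

[7] H. Eisenmann, F. Krahmer, M. Pfeffer and A. Uschmajew, *Riemannian thresholding methods for row-sparse and low-rank matrix recovery*. arXiv:2103.02356.

[8] T. Radzik, *Newton's method for fractional combinatorial optimization*, Proc. FOCS 1992.

[9] J. Chen and A. Maleki, *Instance optimal sparse recovery from nonlinear observations: a unified framework*. arXiv:2609.02120.

[10] R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, *A simple proof of the restricted isometry property for random matrices*, Constr. Approx. 28 (2008), 253–263.
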